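# The Communication Complexity of Agreement Among Three or More Bayesians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian agents with a common prior can bring their estimates of a $[0,1]$-valued quantity within $\epsilon$ of one another by talking. Aaronson (STOC 2005) showed that $O(N/\epsilon^2)$ messages suffice for $N$ agents and that $\Omega(\log(1/\epsilon))$ bits can be necessary, leaving an exponential gap.

We close this gap for every $N\ge3$. With private coins and a constant failure probability, the communication complexity of agreement is $\widetilde\Theta(N\log(1/\epsilon))$. The upper bound makes no assumption on the prior. At the cost of a factor $O(N)$, it extends to every strongly connected network without a cut vertex. For two agents, polylogarithmically many bits suffice if their channel is noisy. We do not resolve the case of two agents with a noiseless channel.

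The protocol uses two discretizations, which resemble the sparsifications that Qiao (2026) used to compute the calibration distance. The first reduces agreement to finding one of $O(1/\epsilon)$ prices that is calibrated for every agent. The second shortens the messages in the search for that price. Secure computation keeps the agents from learning anything else.

## 1 Introduction

Aumann's agreement theorem [Aum76] says that Bayesians with a common prior cannot hold different estimates once those estimates are common knowledge. Repeatedly exchanging estimates leads to a consensus, both for two agents [GP82] and for a network of agents [PK90]. These results do not bound the length of the conversation independently of how much the agents know.

Aaronson [Aar05] gave the first such bounds. Two agents can agree within $\epsilon$, with probability $1-\delta$, after $O(1/(\delta\epsilon^2))$ bits. For $N$ agents on a strongly connected network of diameter $d$, he showed that $O(Nd^2/(\delta\epsilon^2))$ messages suffice. He also found instances on which exchanging estimates takes almost $1/\epsilon^2$ steps. His only lower bound for arbitrary protocols was logarithmic, and he asked whether the upper bound can be improved. He phrased the question for two agents, but the same gap arises for every $N$:

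> *Does agreement require communication polynomial in $1/\epsilon$, or is it about as cheap as stating the agreed estimate?*

The difficulty is that Bayesians update on everything they hear. A message meant to remove one disagreement can reveal a fact that starts another. As far as we know, all published protocols for arbitrary priors have cost polynomial in $1/\epsilon$.

### 1.1 Problem Setup

Agent $i\in[N]$ holds a signal $x_i$ from a finite set $\mathcal X_i$. The profile $x=(x_1,\dots,x_N)$ is drawn from a common prior $\mathcal D$, under which the signals may be arbitrarily correlated. The agents wish to estimate $f(x)\in[0,1]$.

**Model of communication.** Messages travel along the arcs of a directed network, on a fixed schedule. As in [Aar05], a message is seen only by its sender and its recipient. We also give each agent private coins. Her *view* $V_i$ consists of her signal, her coins and the messages she has received, and each message she sends is a function of her view. The protocol may depend on $(\mathcal D,f)$. The agents follow it and are computationally unbounded.

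**Agreement.** The final estimate of agent $i$ is $E_i:=\mathbb E[f(x)\mid V_i]$. The agents *$(\epsilon,\delta)$-agree* if
$$\Pr\Big[\max_{i,i'}|E_i-E_{i'}|>\epsilon\Big]\le\delta.$$
Throughout, $\epsilon,\delta\in(0,1/2]$ and logarithms are to base $2$.

### 1.2 Overview of Results

Our main result improves the dependence on both $\epsilon$ and $\delta$ exponentially.

**Theorem 1.** *For every $N\ge3$ and every $(\mathcal D,f)$, the agents can $(\epsilon,\delta)$-agree on the complete network using*
$$N\log(1/\epsilon)\cdot\log^{O(1)}\!\big(N\log(1/\epsilon)/\delta\big)$$
*bits in total.*

Aaronson's counting argument extends to $N$ agents and gives a nearly matching bound.

**Theorem 2.** *For every $N\ge2$ and $\epsilon$, there is an instance on which $(\epsilon,\delta)$-agreement requires at least $(N-1)\log\frac{1-\delta}{3\epsilon}$ bits.*

For constant $\delta$ and $\epsilon\le1/12$, the complexity is therefore $\widetilde\Theta(N\log(1/\epsilon))$, where the tilde hides factors polylogarithmic in $N\log(1/\epsilon)$.

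The network need not be complete. For example, the next result covers a directed cycle.

**Theorem 3.** *Theorem 1 holds, with an extra factor $2N$, on every strongly connected network whose underlying undirected graph is $2$-vertex-connected.*

Channel noise can take the place of the third agent.

**Theorem 4.** *Fix $\rho\in(0,1/2)$. Suppose that $N=2$ and that the channel flips each bit independently with probability $\rho$, unobserved by the sender. For every $(\mathcal D,f)$, the agents can $(\epsilon,\delta)$-agree using $O_\rho\big(\log^{O(1)}(1/(\epsilon\delta))\big)$ bits.*

### 1.3 Related Work

**Agreement protocols.** The closest earlier work is [Aar05]. Frongillo, Neyman and Waggoner [FNW23] study when agreement implies accuracy. Collina, Goel, Gupta and Roth [CGGR25] replace Bayesian rationality with a calibration condition. Nayebi [Nay25] treats many agents and many tasks. The general upper bounds in these papers are polynomial in $1/\epsilon$. Recent work also examines agreement in decision problems [BEHR26] and under approximate common knowledge [PST26].

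**Distance from calibration.** Błasiok, Gopalan, Hu and Nakkiran [BGHN23] introduced the calibration distance. Qiao [Qia26] approximates it using two reductions:

- *Prediction sparsification* merges the level sets of a calibrated predictor until $O(1/\epsilon)$ remain.
- *Type sparsification* drops tiny probabilities and rounds the others to a geometric grid.

Our price grid and geometric grid resemble these, and we too use continuity in total variation to control rounding errors. Discarding a small piece of mass to make a prediction exactly calibrated is an idea from the lower distance from calibration of [BGHN23], as illustrated in [Qia26].

**Forecasting and markets.** Our price is multicalibrated [HKRR18] with respect to each agent's signal. Randomizing between adjacent forecasts at a sign change is due to Foster [Fos99]. Finding the sign change by binary search appears in [ABH11], and summing over groups before doing so appears in [GJNPR22]. Our fixed point resembles a rational expectations equilibrium [Rad79], and its analysis is a no-trade argument in the spirit of [MS82].

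**Secure computation.** The cryptographic tools are classical. We use circuit evaluation on secret shares [GMW87, BGW88, Bea91], private transmission along disjoint paths [DDWY93], and oblivious transfer from noise [CK88]. Generating many secret biased coins in one batch was considered in [DKMMN06]. Replacing a mediator with private conversation is also familiar in game theory [Bár92]. Our contribution is a mediator for agreement whose size is independent of the signal spaces and nearly optimal in $N$ and $\epsilon$.

### 1.4 Organization of the Paper

Section 2 relates agreement to calibration. Section 3 sketches the proofs, and Section 4 lists open problems. Sections 5 and 6 construct a protocol with a trusted mediator. Section 7 removes the mediator and proves Theorems 1, 3 and 4. Section 8 proves Theorem 2.

## 2 Preliminaries

### 2.1 Agreement as Calibration

Set $k:=\lceil\log(5/\epsilon)\rceil$, $M:=2^k$ and $h:=1/(M-1)$, so that $h\le\epsilon/4$. The *prices* are $p_j:=jh$ for $j=0,\dots,M-1$. Write $z_+:=\max\{z,0\}$.

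**Definition 1 (Excess error).** Let $y\in[0,1]$ be an outcome, $V$ a finite-valued observation that determines a price $p(V)$, and $\omega\in[0,9/8]$ a weight, all jointly distributed. Define
$$\mathsf{Err}(y,V,\omega):=\sum_v\Big(\big|\mathbb E[\omega\,(y-p(v))\,\mathbf 1\{V=v\}]\big|-h\,\mathbb E[\omega\,\mathbf 1\{V=v\}]\Big)_+.$$

In our protocols, the view $V_i$ determines a price $P_i$ and an *acceptance bit* $a_i$. We write
$$\mathsf{Err}_i:=\mathsf{Err}(f(x),V_i,a_i)=\mathbb E\big[a_i\,(|E_i-P_i|-h)_+\big].$$
Suppose that all agents accept the same price, yet two estimates differ by more than $\epsilon$. Then some agent has $|E_i-P_i|-h>\epsilon/4$. Markov's inequality gives the following.

**Fact 1.** *The probability that two estimates differ by more than $\epsilon$ is at most*
$$\Pr[\text{some }a_i=0,\text{ or the prices differ}]+\frac4\epsilon\sum_i\mathsf{Err}_i.$$

### 2.2 Continuity of the Excess Error

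**Lemma 1.** *Fix the price function $p$. If the law of $(y,V,\omega)$ changes by $\tau$ in total variation, then $\mathsf{Err}(y,V,\omega)$ changes by at most $3\tau$.*

*Proof.* Optimizing separately for each $v$ shows that
$$\mathsf{Err}(y,V,\omega)=\max_{\psi:\ |\psi|\le1}\mathbb E\big[\omega\big(\psi(V)(y-p(V))-h|\psi(V)|\big)\big].$$
Since $h\le1/8$, the integrand lies in an interval of length less than $3$. ∎

### 2.3 A Geometric Grid

Let $\theta=2^{-b}$ and $\nu=2^{-\ell}$ be the largest powers of two with
$$\theta\le\frac{\delta}{100kN}\qquad\text{and}\qquad\nu\le\frac{\epsilon\delta}{1000kN^2}.$$
Then $b=O(\log(Nk/\delta))$ and $\ell=O(k+b)$.

A *float* is either $0$ or a number $\pm m2^{-e}$, where $e$ and $m$ are integers and $2^b\le m<2^{b+1}$. Let $\mathcal F$ be the set of floats with absolute value in $[\nu,1]$. Each element of $\mathcal F$ takes $O(b)$ bits to describe. Apart from the pair $(-\nu,\nu)$, consecutive elements of $\mathcal F$ have ratio $((m+1)/m)^{\pm1}$ for some such $m$. This ratio lies in $[(1+\theta)^{-1},1+\theta]$.

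For $u\in[-1,1]$, let $\mathsf{round}(u)$ be the random variable with mean $u$ supported on the two elements of $\mathcal F$ that bracket $u$. If $u\in\mathcal F$, then $\mathsf{round}(u)=u$.

## 3 Technical Overview

### 3.1 Merging Transcripts

A public conversation partitions the signal profiles, with one cell per transcript. The mean of $f$ on each cell defines a calibrated predictor. As in [Qia26], we may merge cells with nearby means and retain only $O(1/\epsilon)$ predictions. Merging also preserves calibration conditional on each agent's signal, because biases add. Better still, biases of opposite signs cancel, so the merged predictor can be calibrated for every agent even when the original one is not.

Bayesians cannot merge cells once they have seen the transcript. With three agents, however, secure computation can reveal the merged cell while hiding the transcript. It therefore suffices to design a cheap *mediator* who announces a price that is calibrated for everyone. Rounding $f(x)$ gives such a price, but computing it may require the entire signals.

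### 3.2 Finding the Price in a Market

For every price, each agent names a *demand* in $[-1,1]$: the amount she would buy of an asset that pays $f(x)$. Let $U_j$ be the total demand at price $p_j$. By binary search, the mediator finds adjacent prices at which $U$ changes sign. It then randomizes between them so that the expected total demand is zero. Whatever the value of $f(x)$, the agents together make no expected profit after a fee of $h$ per unit.

Brouwer's theorem supplies demands under which an agent buys when her estimate, *given that the price is announced*, exceeds the price by more than $h$. She sells in the opposite case. Any excess error would then be a profit. Since there is no profit, there is almost no excess error.

The search reads only $2k$ demands per agent. Moreover, the positions it reads are determined by the final price, so asking for them reveals nothing further.

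### 3.3 Shorter Messages via Geometric Rounding

The fixed point needs random demands for continuity. These must be drawn in secret, since an agent who saw her own draw would update on it. Sending the demands and their probabilities to precision $\mathrm{poly}(\epsilon)$ would cost about $\log^2(1/\epsilon)$ bits per agent.

We instead round both to the geometric grid. For fixed $N$ and $\delta$, each number then takes $O(\log\log(1/\epsilon))$ bits. This distorts an agent's posterior by far more than $\epsilon$, but the distortion is multiplicative and close to $1$. The mediator can undo it by privately rejecting the run with a small, suitably chosen probability.

An exact description of the rejection rule would again be long. However, an agent needs to correct only one number, her posterior mean. A mixture of two coarse rules does this, and only the mixing weight needs high precision.

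## 4 Discussion

**Two agents without noise.** Aaronson's question in its original two-agent, noiseless form is not answered here. Nor do we treat networks with a cut vertex. Our proof does restrict possible lower bounds. By Section 7.1, two agents can agree cheaply once their signals are augmented with polylogarithmically many correlated bits that are independent of $x$. A polynomial lower bound would have to fail in the presence of such irrelevant side information.

**Computation.** We obtain the demands from a fixed-point theorem and make no claim about computing them. Can comparable communication be achieved by the computationally bounded agents of [CGGR25]?

**Sharper and broader bounds.** For fixed $N$ and $\delta$, a factor $(\log\log(1/\epsilon))^{O(1)}$ separates Theorems 1 and 2. It would also be interesting to treat several estimates at once, where binary search has no immediate substitute.

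## 5 A Calibrated Price

### 5.1 Searching for a Sign Change

The procedure $\mathsf{Search}(U)$ takes $U\in\mathbb R^M$ and halves the interval $\{0,\dots,M-1\}$ in each of $k$ rounds. In a given round, let $m$ be the last index of the left half. The procedure reads $U_m$ and $U_{m+1}$, and then acts according to the first applicable rule:

1. If it has already *locked* on an index, it keeps the half containing that index.
2. If $U_m<0$, it keeps the left half.
3. If $U_{m+1}\ge0$, it keeps the right half.
4. Otherwise $U_m\ge0>U_{m+1}$. It locks on $m$ with probability $|U_{m+1}|/(U_m+|U_{m+1}|)$, and on $m+1$ otherwise. It keeps the half containing that index.

The output $J$ is the one remaining index.

Since $J$ determines all the intervals, it determines the set $Q(J)$ of indices read. We have $J\in Q(J)$ and $|Q(J)|\le2k$. The probability of outputting $j$ depends only on the entries of $U$ in $Q(j)$.

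**Lemma 2.** *For every $U\in\mathbb R^M$ and $y\in[0,1]$,*
$$\mathbb E\big[U_J(y-p_J)-h|U_J|\big]\le0.$$

*Proof.* Whether and in which round the procedure locks is determined by $U$.

Suppose that it never locks. Then at all times, the left endpoint is $0$ or has a non-negative entry, and the right endpoint is $M-1$ or has a negative entry. Hence $U_J<0$ forces $p_J=0$, and $U_J\ge0$ forces $p_J=1$. In both cases $U_J(y-p_J)\le0$.

Suppose instead that it locks at the pair $(m,m+1)$, choosing $m$ with probability $q$. Then $c:=qU_m=(1-q)|U_{m+1}|\ge0$. The expectation equals
$$c(y-p_m)-c(y-p_{m+1})-2ch=-ch\le0.\qqu∎$$

### 5.2 An Equilibrium of Demands

A *market* assigns a *lottery* to each agent $i$, signal $\xi\in\mathcal X_i$ and index $t$. A lottery consists of two consecutive elements $\phi_0<\phi_1$ of $\mathcal F$, together with their probabilities $q_0$ and $q_1$.

To run the market, draw $x\sim\mathcal D$. Draw each demand $w_{i,t}$ independently from the lottery of $(i,x_i,t)$. Then set $U_t:=\sum_iw_{i,t}$ and $J:=\mathsf{Search}(U)$. For each pair $(\xi,j)$ of positive probability, define the weighted posterior mean
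$$\mu_i(\xi,j):=\frac{\mathbb E\big[\,|w_{i,j}|\,f(x)\mid x_i=\xi,\ J=j\,\big]}{\mathbb E\big[\,|w_{i,j}|\mid x_i=\xi,\ J=j\,\big]}.$$

**Lemma 3.** *There is a market in which all lottery probabilities are at least $2\nu$ and*
$$\sum_i\mathbb E\big[(|\mu_i(x_i,J)-p_J|-h)_+\big]\le20kN^2\nu.$$

*Proof.* Given an array $u=(u_i(\xi,t))$ with entries in $[-1,1]$, let the lottery of $(i,\xi,t)$ be $\mathsf{round}(u_i(\xi,t))$. If an entry lies in $\mathcal F$, add a neighboring element with probability $0$. Define
$$\omega_i:=\frac{|w_{i,J}|}{\max\{|u_i(x_i,J)|,\nu\}}\in\big[(1+\theta)^{-1},1+\theta\big].$$
For each triple $(i,\xi,j)$, let
$$B:=\mathbb E[\omega_i(f(x)-p_j)\mathbf 1\{x_i=\xi,J=j\}],\qquad W:=\mathbb E[\omega_i\mathbf 1\{x_i=\xi,J=j\}],$$
and let $e:=(|B|-hW)_+$. The sum of $e$ over $(\xi,j)$ is $\mathsf{Err}(f(x),(x_i,J),\omega_i)$.

**The fixed point.** The probability that $\mathsf{round}(u)$ takes any given value is continuous in $u$. Hence $B$ and $W$ are continuous in the array. Put $\kappa:=\nu/(M\sum_i|\mathcal X_i|)$, and consider the map that replaces each $u_i(\xi,j)$ with
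$$\operatorname{sgn}(B)\cdot\min\{1,e/\kappa\}.$$
This map is continuous because $0\le e\le|B|$. By Brouwer's theorem, it has a fixed point. At the fixed point, every triple satisfies
$$u_i(\xi,j)B-h|u_i(\xi,j)|W=|u_i(\xi,j)|\,e\ge e-\kappa.$$
Abbreviate $u_i:=u_i(x_i,J)$ and $w_i:=w_{i,J}$. Summing over all triples gives
$$\sum e\le\nu+\mathbb E\sum_i\big[\omega_iu_i(f(x)-p_J)-h\,\omega_i|u_i|\big].\tag{1}$$

**No trade.** If $|u_i|\ge\nu$, then $\omega_iu_i=w_i$. Otherwise $\omega_i=1$ and $|w_i|=\nu$. So replacing $\omega_iu_i$ with $w_i$ changes each summand in (1) by at most $3\nu$. Since $\sum_i|w_i|\ge|U_J|$, we obtain
$$\sum e\le\nu+3N\nu+\mathbb E\big[U_J(f(x)-p_J)-h|U_J|\big]\le4N\nu.$$
The last step applies Lemma 2, conditionally on $x$ and all the demands.

**Bounding the probabilities away from zero.** Replace each lottery probability $q$ with $(1-4\nu)q+2\nu$, keeping the formula for $\omega_i$. Each lottery changes by at most $2\nu$ in total variation, and the search reads at most $2kN$ demands. So the law of $(x,J,\omega_i)$ changes by at most $4kN\nu$. By Lemma 1, the new market has
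$$\sum e\le4N\nu+12kN^2\nu\le16kN^2\nu.$$
Finally, $e=W\cdot(|\mu_i(\xi,j)-p_j|-h)_+$ and $W\ge\Pr[x_i=\xi,J=j]/(1+\theta)$. The lemma follows. ∎

## 6 A Protocol with a Mediator

A *mediated protocol* involves an additional trusted party. In each round, the agents secretly submit bits computed from their views. The mediator evaluates a Boolean circuit on these bits, on fresh uniform bits, and on wires from earlier rounds. It announces some outputs to everyone and hands others to individual agents.

The wiring may depend on earlier announcements, but the numbers of inputs, gates and outputs may not. The *size* of the protocol is the total number of submitted bits, random bits, gates and delivered bits.

**Lemma 4.** *For every $N\ge2$ and $(\mathcal D,f)$, there is a mediated protocol of size $Nk\cdot b^{O(1)}$ that announces one price, such that*
$$\Pr[\text{some }a_i=0]\le\frac\delta8\qquad\text{and}\qquad\sum_i\mathsf{Err}_i\le\frac{\epsilon\delta}{32}.$$

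We first analyze a version in which the mediator can flip coins of arbitrary bias.

### 6.1 The Exact Version

Fix the market from Lemma 3, and let $\gamma:=1-2\theta$. A *toss* takes two non-negative floats $\hat q_0,\hat q_1$ with sum at most $1$. Its result is $s\in\{0,1\}$ with probability $\hat q_s$. With the remaining probability, the result is $0$ and the run is marked as *spoiled*. Both the results and the mark are secret, and a spoiled run continues to the end.

1. **Rounding.** For each $t$ and $s$, agent $i$ independently draws $\hat q_{i,t,s}:=\mathsf{round}(\gamma q_s)$, where $q_s$ comes from the lottery of $(i,x_i,t)$. Call this private array $R_i$. Note that $\gamma q_s\ge\nu$ and $\hat q_{i,t,0}+\hat q_{i,t,1}\le(1+\theta)\gamma\le1$.

2. **Search.** The mediator runs $\mathsf{Search}$, announcing in each round which half is kept. When index $t$ is first read, each agent $i$ submits $\phi_0,\phi_1,\hat q_{i,t,0},\hat q_{i,t,1}$. The mediator makes a toss with result $s_{i,t}$ and sets $w_{i,t}:=\phi_{s_{i,t}}$. If the search is to lock with probabilities $(\pi_0,\pi_1)$, the mediator instead makes a toss with floats $\hat\pi_s\in[\gamma\pi_s,\pi_s]$ computed from the demands.

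3. **Correction.** Suppose that the run is still unspoiled. If the search locked with result $s$, the mediator spoils the run with probability $1-\gamma\pi_s/\hat\pi_s$. If it never locked, the mediator spoils the run with probability $1-\gamma$.

4. **Filtering.** Each agent $i$ submits a *filter* $g_i:\{0,1\}^{Q(J)}\to[0,1]$, specified below. If the run is unspoiled, the mediator sets $a_i=1$ with probability $g_i((s_{i,t})_{t\in Q(J)})$. In all other cases it sets $a_i=0$. It hands $a_i$ to agent $i$ alone.

The view of agent $i$ is $(x_i,R_i,J,a_i)$, and her price is $p_J$.

Fix an index $j$ and results $\mathbf s=(s_{i,t})_{i\in[N],\,t\in Q(j)}$. Let $\sigma(j\mid x,\mathbf s)$ be the probability that $\mathsf{Search}$ outputs $j$ on the corresponding demands. Step 3 ensures that
$$\Pr[J=j,\ \text{unspoiled},\ \text{results }\mathbf s\mid x,R_1,\dots,R_N]=\gamma\,\sigma(j\mid x,\mathbf s)\prod_{i}\prod_{t\in Q(j)}\hat q_{i,t,s_{i,t}}.\tag{2}$$
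The roundings are independent and unbiased. Therefore, averaging (2) over $R_1,\dots,R_N$ gives $\gamma^{N|Q(j)|+1}$ times the market's probability of $(j,\mathbf s)$ given $x$.

### 6.2 Filters Restore the Posterior

Fix an agent $i$, her signal $\xi$, her array $R=(\hat q_{t,s})$ and the announced index $j$. Let $\phi_0,\phi_1$ be the values in the lottery of $(i,\xi,j)$. For any array $R'=(\hat q'_{t,s})$ that she could have drawn given $\xi$, define the *basic filter*
$$g_{R'}\big((s_t)_{t\in Q(j)}\big):=(1-3k\theta)\cdot\frac{|\phi_{s_j}|}{|\phi_0|}\cdot\prod_{t\in Q(j)}\frac{\hat q'_{t,s_t}}{\hat q_{t,s_t}}.$$
This expression contains at most $3k$ ratios. Each of them is $1$ or a ratio of consecutive integers in $[2^b,2^{b+1}]$. Hence
$$1-6k\theta\le g_{R'}\le1.\tag{3}$$

**Lemma 5.** *Each agent can choose a filter of the form $\lambda g_{R'}+(1-\lambda)g_{R''}$, with $\lambda\in[0,1]$, so that $E_i=\mu_i(x_i,J)$ whenever $a_i=1$.*

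*Proof.* If $(\xi,j)$ has probability zero in the market, then by (2) it never occurs in an unspoiled run, and any choice works. Otherwise, let $\mu:=\mu_i(\xi,j)$ and define
$$\Delta(g):=\mathbb E\big[g\big((s_{i,t})_{t\in Q(j)}\big)\,(f(x)-\mu)\,\mathbf 1\{J=j,\ \text{unspoiled}\}\ \big|\ x_i=\xi,\ R_i=R\big].$$
The functional $\Delta$ is linear. If agent $i$ submits a filter $g$ with $\Delta(g)=0$, then her estimate upon acceptance is exactly $\mu$.

Multiplying (2) by the product in $g_{R'}$ replaces agent $i$'s factors $\hat q_{t,s_t}$ with $\hat q'_{t,s_t}$. Now average over the other agents' arrays, and over $R'$ drawn afresh as in Step 1. It follows that $\mathbb E_{R'}[\Delta(g_{R'})]$ is a positive multiple of
$$\mathbb E_{\text{market}}\big[\,|w_{i,j}|\,(f(x)-\mu)\,\mathbf 1\{J=j\}\mid x_i=\xi\,\big].$$
This is zero by the definition of $\mu$. So there are arrays $R'$ and $R''$ with $\Delta(g_{R'})\le0\le\Delta(g_{R''})$, and some mixture of these two filters has $\Delta=0$. ∎

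### 6.3 Passing to Finite Precision

The following routine lemma is proved in Appendix A.

**Lemma 6.** *There is a mediated protocol of size $Nk\cdot b^{O(1)}$ in which the law of $(x,V_1,\dots,V_N)$ is within total variation distance $3N\nu$ of its law in the exact version.*

*Proof of Lemma 4.* Consider the exact version first. By the average of (2), the run is spoiled with probability at most $1-\gamma^{2kN+1}\le5kN\theta$. By (3), the filters reject with total probability at most $6kN\theta$. So all agents accept, except with probability $11kN\theta\le0.11\,\delta$.

The average of (2) also shows that $\Pr[x_i=\xi,\ J=j,\ a_i=1]$ is at most the market's probability of $(\xi,j)$. Lemmas 3 and 5 then give $\sum_i\mathsf{Err}_i\le20kN^2\nu$.

Now pass to the protocol of Lemma 6. The rejection probability becomes at most $0.11\,\delta+3N\nu\le\delta/8$. By Lemma 1,
$$\sum_i\mathsf{Err}_i\le20kN^2\nu+9N^2\nu\le29kN^2\nu\le\frac{\epsilon\delta}{32}.\qquad∎$$

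## 7 Removing the Mediator

### 7.1 The Complete Network

We include the standard construction [GMW87, Bea91] in order to verify that it preserves Bayesian estimates exactly.

**Lemma 7.** *For $N\ge3$, a mediated protocol of size $S$ can be simulated on the complete network with $O(S)$ bits. Each agent recovers her mediated view, and her estimate equals her estimate in the mediated protocol.*

*Proof.* Agents 1 and 2 act as *servers*. They hold each wire value $z$ as two shares with $z=z_1\oplus z_2$. To *open* a value, they exchange its shares with each other. The circuit is evaluated as follows.

- **Inputs and random bits.** An agent submits a bit by sending a uniformly random sharing of it to the servers. For a random wire, each server picks a uniform share.
- **XOR and NOT.** These are computed locally.
- **AND.** Agent 3 picks uniform bits $\alpha,\beta$ and sends the servers a *triple*, namely random sharings of $\alpha$, $\beta$ and $\alpha\beta$. On inputs $z,z'$, the servers open $d=z\oplus\alpha$ and $d'=z'\oplus\beta$. They then locally obtain shares of $zz'=dd'\oplus d\beta\oplus d'\alpha\oplus\alpha\beta$.
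- **Outputs.** The servers open a public output, and agent 1 forwards it. For a private output, the recipient first submits a uniform mask. The servers open the masked bit, and it is forwarded to her alone.

Let $Z$ consist of $x$, the agents' coins in the mediated protocol, and the values of the random wires. Then $Z$ determines every wire value and every mediated view. It suffices to show that each real view is a function of the mediated view and of data independent of $Z$.

For an agent who is not a server, these data are her own additional coins.

For a server, they are her shares of all inputs, random wires and triples, her own output masks, and all other opened masked bits. Her shares are uniform and independent of $Z$ and the masks. Each opened masked bit is a function of $Z$, XORed with its own uniform mask. So the entire list is uniform and independent of $Z$. Together with her mediated view, it determines her share of every wire. It also determines each message from the other server, which is the opened value XORed with her own share. ∎

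*Proof of Theorem 1.* Apply Lemma 7 to the protocol of Lemma 4. By Fact 1, the failure probability is at most $\delta/4$. The communication is $Nk\cdot b^{O(1)}$, which is the stated bound. ∎

### 7.2 Networks Without a Cut Vertex

*Proof of Theorem 3.* It suffices to simulate the private transmission of a bit $z$ from an agent $v$ to an agent $v'$ with at most $2N$ bits. By $2$-connectivity, the underlying undirected graph contains two internally disjoint paths from $v$ to $v'$ that form a cycle.

For each edge of this cycle, one endpoint sends a fresh uniform *key* to the other, in whichever direction the network permits. For a vertex $u\ne v'$ on the cycle, let $c_u$ be the XOR of its two keys, further XORed with $z$ if $u=v$. For a vertex off the cycle, let $c_u:=0$.

Since the network is strongly connected, it has a spanning tree directed toward $v'$. Along this tree, each vertex sends its parent the XOR of the values $c_u$ in its subtree. Thus $v'$ learns $\bigoplus_{u\ne v'}c_u$. This equals $z$ XORed with her own two keys, so she recovers $z$.

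Consider any third agent. One of the two paths avoids her. Flipping $z$ and all the keys on that path changes neither her keys nor any value $c_u$. So the law of what she sees does not depend on $z$. What $v$ and $v'$ see is a function of $z$ and the fresh keys. The simulation therefore changes no agent's estimate. ∎

### 7.3 Two Agents on a Noisy Channel

*Proof of Theorem 4.* Apply Lemma 4 with $N=2$, and let $S$ be the size of the resulting protocol. The proof of Lemma 7 needs a third agent only to supply triples. We generate these from the channel, following the idea of [CK88]. Let $n$ be a parameter, and assume for now that a noiseless channel is also available.

**Oblivious transfer.** Agent 1 picks uniform bits $r_0,r_1$, and agent 2 picks a uniform bit $c$. Agent 1 sends $n$ pairs of fresh uniform bits over the noisy channel, transmitting every bit twice. Call a bit *split* if its two received copies differ. Call a pair *usable* if exactly one of its bits is split.

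Agent 2 names the usable pairs. In each of them, she labels the unsplit bit $c$ and the split bit $1-c$. For every usable pair $(z_0,z_1)$ so labelled, agent 1 sends $r_0\oplus z_0$ and $r_1\oplus z_1$.

An unsplit bit is received correctly with probability $(1-\rho)^2/((1-\rho)^2+\rho^2)>1/2$. Hence a majority vote gives $r_c$ to agent 2, with error probability $e^{-\Omega_\rho(n)}$. The received copies of a split bit are independent of that bit, so she learns nothing about $r_{1-c}$. The position of the split bit in a usable pair is uniform and independent of agent 1's bits, so agent 1 learns nothing about $c$.

**Triples.** Perform two transfers, marking the variables of the second with primes. Define the shares
$$\alpha_1:=r_0\oplus r_1,\qquad\beta_1:=r'_0\oplus r'_1,\qquad\alpha_2:=c',\qquad\beta_2:=c.$$
Then $r_0\oplus r_c=\alpha_1\beta_2$ and $r'_0\oplus r'_{c'}=\beta_1\alpha_2$. Therefore
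$$\alpha_1\beta_1\oplus r_0\oplus r'_0\qquad\text{and}\qquad\alpha_2\beta_2\oplus r_c\oplus r'_{c'}$$
form a uniformly random sharing of $\alpha\beta$. Given the entire triple, each of $r_0$ and $r_c$ is uniform. So each agent's data from the two transfers are independent of the other agent's shares, given her own.

**Decoding errors.** Simulate each noiseless bit by $n$ repetitions and a majority vote. The total communication is $O(Sn^2)$. Some decoding is wrong with probability at most $\tau=O(Sn)e^{-\Omega_\rho(n)}$. Choose $n=O_\rho(\log(S/(\epsilon\delta)))$ so that $\tau\le\epsilon\delta/100$.

Consider the idealized execution in which every decoded value is replaced by the correct one. Here, whatever an agent sees beyond her view in Lemma 7 is independent of $x$ given that view. So the guarantees of Lemma 4 hold.

The real and idealized executions can be coupled to coincide with probability at least $1-\tau$. By Lemma 1 and Fact 1, the real execution fails with probability at most
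$$\frac\delta8+\tau+\frac4\epsilon\Big(\frac{\epsilon\delta}{32}+6\tau\Big)\le\delta.\qquad∎$$

## 8 Lower Bound

*Proof of Theorem 2.* Let $x_1$ be uniform over the $K\ge1/(3\epsilon)$ multiples of $3\epsilon$ in $[0,1]$. Let the other signals be constant, and let $f(x)=x_1$. Then $E_1=x_1$ always.

Suppose that agent $i\ne1$ receives $n_i$ bits. Fix her coins, which are independent of $x_1$. Her estimate then takes at most $2^{n_i}$ values, and each of them is within $\epsilon$ of at most one possible value of $x_1$. Hence
$$1-\delta\le\Pr[|E_i-E_1|\le\epsilon]\le2^{n_i}/K,$$
which gives $n_i\ge\log\frac{1-\delta}{3\epsilon}$. Summing over $i\ne1$ completes the proof. ∎

## Appendix A: Omitted Proof for Section 6

We use two published circuit constructions:

- Sorting $n$ items takes $O(n\log^2n)$ comparators [Bat68].
- Multiplying two $n$-bit integers takes $O(n\log n\log\log n)$ gates [SS71].

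Recall that $\log N$, $\log k$ and $\log\ell$ are all $O(b)$. Steps that turn out to be unnecessary, such as a toss for an index that was already read, are performed with dummy values.

*Proof of Lemma 6.* The agents submit $O(Nkb)$ bits during the search. We implement each of the mediator's operations in turn.

**Tosses.** In every toss, the larger parameter is at least $1/4$. Say that it is $\hat q_1$. For a uniform $r\in[0,1]$, return $0$ if $r<\hat q_0$, return $1$ if $r\ge1-\hat q_1$, and spoil the run otherwise.

Both thresholds have at most $b+2$ significant bits. So the outcome depends only on the position of the leading one of $r$ and on the next $b+1$ bits. The position is a geometric random variable. Given it, the toss takes $b^{O(1)}$ gates.

We need $n_0=O(Nk)$ independent geometric variables. Take $8(n_0+\ell)$ uniform bits, sort the positions of the ones, and use the gaps between them. By Hoeffding's inequality, there are fewer than $n_0$ ones with probability at most $\nu$. This step takes $Nk\cdot b^{O(1)}$ gates.

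**Sums of demands.** To evaluate $U_t$, sort the $N$ floats by decreasing absolute value and add them exactly, one at a time. Stop early if the absolute value of the partial sum exceeds that of the next term by a factor of more than $100N/\theta$.

Until we stop, the partial sum is an $O(b)$-bit integer multiple of the next term's unit in the last place. If we stop early, the remaining terms amount to less than a $\theta/100$ fraction of the partial sum. So we obtain the exact sign of $U_t$, and its value up to relative error $\theta/50$, with $N\cdot b^{O(1)}$ gates.

From two such values, we compute an underestimate of $\pi_s$ with relative error at most $\theta/2$. Rounding it down to a float gives $\hat\pi_s\in[\gamma\pi_s,\pi_s]$.

**Correction.** The mediator secretly retains the $2N$ demands of the round in which it locks. After the search, it converts them to $(\ell+b)$-bit fixed-point numbers and adds them exactly. This takes $Nk\cdot b^{O(1)}$ gates, and it expresses $\gamma\pi_s/\hat\pi_s$ as a ratio of $O(\ell+b)$-bit integers.

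**Filters.** Each agent submits $\lambda$, rounded to $\ell$ bits, and her two basic filters. A basic filter is described by $O(k)$ ratios of $O(b)$-bit integers. The mediator chooses one of the two filters using $\lambda$ and selects the ratios indexed by the toss results. It multiplies their numerators, and their denominators, along balanced trees. This takes $k\cdot b^{O(1)}$ gates per agent.

**Final coins.** To flip a coin with rational bias $A/A'$, draw a uniform $\ell$-bit integer $r$ and test whether $rA'<2^\ell A$. This changes the bias by at most $\nu$.

In total, the implementation departs from the exact version in $2N+2$ places: the $N$ mixing weights, the $N$ acceptance coins, the correction coin, and the supply of geometric variables. Each contributes at most $\nu$ in total variation, and $(2N+2)\nu\le3N\nu$. ∎
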